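\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\lcm}{{\rm lcm}}

\title{A short proof of Fischler's theorem\\ on the distribution of irrational zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fischler has proved that if $a/d$ is large enough in terms of $\eps$, then the Riemann zeta
function takes $\Q$-linearly independent values at $[\frac{1-\eps}{1+\log 2}\log(a/d)]$ odd
integers which lie between $d$ and $a$ and are more than $d$ apart. We give a short proof of
this theorem, with the same explicit range of parameters.

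Neither the saddle point method nor a linear independence criterion is invoked. We lower the
order of one zero of the usual rational function, so that the associated series essentially
reduces to a single term, and we conclude with the box principle.
\end{abstract}

\section{Introduction}

The numbers $1,\zeta(3),\zeta(5),\ldots$ are expected to satisfy no linear relation over $\Q$.
Ap\'ery \cite{Apery} showed that $\zeta(3)\notin\Q$, and Ball and Rivoal (\cite{BR},
\cite{Rivoal}) showed that $1,\zeta(3),\zeta(5),\ldots,\zeta(a)$ span a $\Q$-vector space of
dimension at least $\frac{1-o(1)}{1+\log 2}\log a$. Their theorem does not say where the
independent values are located. Fischler has proved that they can be taken far from one another
(Theorem 1.3 of \cite{Fdistrib}; we use the numbering of the 2013 preprint).

\begin{Th}[Fischler]\label{thF}
Let $0<\eps\leq 1/20$, $d\geq 1$ and $a\geq \eps^{-12/\eps}d$. Put
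$N=[\frac{1-\eps}{1+\log 2}\log(a/d)]$. Then one can find odd integers
$\sigma_1,\ldots,\sigma_N$ in $(d,a]$ with the following properties:
\begin{itemize}
\item The numbers $1,\zeta(\sigma_1),\ldots,\zeta(\sigma_N)$ are $\Q$-linearly independent.
\item $|\sigma_i-\sigma_j|>d$ whenever $i\neq j$.
\end{itemize}
\end{Th}

Our aim is to give a simple and self-contained proof of this result. It yields the following
slightly sharper statement.

\begin{Th}\label{thmain}
Let $a,d\geq 1$ be real numbers such that $L=\log(a/d)\geq 1$. Then the conclusion of
Theorem~\ref{thF} holds for any positive integer
$$N\leq\frac{L-3\log L-7}{1+\log 2}.$$
\end{Th}

The Ball--Rivoal bound itself has since been improved, by Lai \cite{Lai} as regards the constant
and by Fischler \cite{FSiegel} to $0.21\sqrt{a/\log a}$; see \cite{FLSZ} for the number of
irrational values. These results give no information on spacing, and we know of no proof of
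Theorem~\ref{thF} other than the one in \cite{Fdistrib}.

\bigskip

We keep the plan of \cite{Fdistrib}, namely a lower bound for the rank of a family of vectors of
zeta values, followed by linear algebra. We also start from the same rational function, which
goes back to \cite{BR} and \cite{Zudilin}. In \cite{Fdistrib} the rank is estimated by means of
an extension to vectors \cite{Fvect} of Nesterenko's criterion \cite{Nesterenko}. This requires
linear forms whose asymptotic behaviors are known exactly and are pairwise distinct. They are
obtained from Zudilin's saddle point analysis \cite{Zudilin}, the inversion of a matrix attached
to the derivatives of the cotangent, and an analytic continuation argument which excludes bad
phases. None of this is needed here. The changes are the following:
\begin{itemize}
\item We lower the order of the zero of the rational function at one integer $u$. The resulting
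linear form is equal to the term of index $u$ of the series, up to a tail for which a crude upper
bound is enough.
\item As $u$ varies, this term goes from large to very small, and at each step it loses at most
a polynomial factor. Therefore it cannot remain exponentially close to $\Z$. If the rank were
too small, the box principle would provide a multiple of it which does.
\item The exchange argument of \cite[Lemma 4.2]{Fdistrib} is reorganized around a maximality
property, which removes its case distinctions.
\end{itemize}
Apart from Stirling's formula, the only result we quote is the Prime Number Theorem.

Several ingredients have close precedents. Testing linear forms against a simultaneous
approximation is how Nesterenko's criterion is proved in \cite{FZ} and \cite{Fvect}. The treatment
of denominators is that of \cite{BR}. Even zeta values are removed from a non-symmetric series by
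subtracting its reflection, as in \cite{FSiegel}. Lower bounds for linear forms are also avoided
in \cite{FShid} and \cite{FSiegel}, at the cost of a multiplicity estimate of Shidlovsky type.
Finally, slowly varying linear forms that cross a prescribed threshold appear in a recent
preprint of Li \cite[\S 5]{Li} on Hurwitz zeta values, where they are obtained differently, from
the sign changes of an integral kernel.

\bigskip

The lower bound for the rank is stated and proved in \S\ref{secrank}. The linear algebra lemma is
given in \S\ref{subsecalg}, and Theorems \ref{thmain} and \ref{thF} are deduced in
\S\ref{subsecded}. In \S\ref{subseccomp}, which is not needed for these theorems, we check that
our bound for the rank also implies the one of \cite[Theorem 3.1]{Fdistrib}.

\section{The Diophantine result}\label{secrank}

\subsection{Statement}

Let $h\geq 3$, $k\geq 1$ and $r\geq 1$ be integers. We put $b=2k-1$ and
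$\cale=\{0,2,\ldots,b-1\}$, and denote by $\cali$ the set of odd integers between $3$ and $h$.
For $i\in\cali$ we consider the vector
$$v_i=\bigg(\binom{i+\nu-1}{\nu}\zeta(i+\nu)\bigg)_{\nu\in\cale}\in\R^k.$$

\begin{Th}\label{thrank}
Let $\ro$ be the dimension of the $\Q$-vector space spanned by the images in $(\R/\Q)^k$ of the
vectors $v_i$, $i\in\cali$. Then $\ro\geq k\lambda/\mu$, where
$$\lambda=h\log r-\theta,\qquad \mu=h(1+\log 2)+\theta,\qquad \theta=2br\log(er)+3b.$$
\end{Th}

In the proof we may assume that $\lambda>0$, which implies $h>2br$. The integers $h$, $k$, $r$
are fixed, and $n$ is an integer that tends to infinity. All symbols $O(\cdot)$ and $o(\cdot)$
are uniform in the other variables.

\subsection{The rational function}

Let $M=(r+1)n$ and $D=\lcm(1,2,\ldots,n)$, so that $D=e^{n+o(n)}$ by the Prime Number Theorem.
We put $R=A^hP^b$, where
$$A(t)=\frac{n!}{t(t-1)\cdots(t-n)}\quad\mbox{ and }\quad
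P(t)=\frac1{n!^{2r}}\prod_{m=1}^{rn}(t+m)(t-n-m).$$
The function $R$ has poles of order $h$ at $0,\ldots,n$, and zeros of order $b$ at
$-rn,\ldots,-1$ and at $n+1,\ldots,M$. It satisfies $R(n-t)=\pm R(t)$. Notice also that $P$ is a
product of $2r$ polynomials $\binom{t+c}{n}$ with $c\in\Z$.

Given a non-zero rational function $F$ and an integer $j$, we write $F^*(j)$ for the first
non-zero coefficient in the Laurent expansion of $F$ at $j$. This number is multiplicative in
$F$, and equal to $F(j)$ if $j$ is neither a zero nor a pole.

\begin{Lemma}\label{lemR}
The following estimates hold:
\begin{itemize}
\item[$(i)$] $D^{h+b}|R^*(j)|\leq e^{\mu n+o(n)}$ for $0\leq j\leq n$.
\item[$(ii)$] $D^{h+b}\sum_{t>M}|R(t)|\leq e^{-\lambda n+o(n)}$.
\item[$(iii)$] $|R^*(n)|\geq 1$, and $|R^*(u)|\leq (M+1)^{h+2b}\,|R^*(u+1)|$ for $n\leq u\leq M$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $0\leq j\leq n$ we have $|A^*(j)|=\binom nj\leq 2^n$ and
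$$|P(j)|\leq M^{2rn}/n!^{2r}\leq (e(r+1))^{2rn}\leq e^{2n}(er)^{2rn}.$$
This gives $(i)$.

Let $t>M$ and $x=t-n$, so that $x>rn$ and $t\leq(1+1/r)x$. Then $0<A(t)\leq n!/x^{n+1}$ and
$0<P(t)\leq t^{2rn}/n!^{2r}\leq e^{2n}(x^n/n!)^{2r}$. Since $h>2br$ we obtain
$$0<R(t)\leq x^{-h}e^{2bn}\Big(\frac{n!}{(rn)^n}\Big)^{h-2br}
= x^{-h}\,e^{2bn+o(n)}\,(er)^{-(h-2br)n},$$
and $(ii)$ follows by summing over $t$.

Finally, $R^*(n)=P(n)^b$ is a non-zero integer, and we have
$$(t-n)^{h+b}(t+rn+1)^b\,R(t)=(t+1)^{h+b}(t-M)^b\,R(t+1).$$
Take the first non-zero Laurent coefficient of both sides at $t=u$. Each linear factor contributes
a non-zero integer, and those on the right are at most $M+1$ in absolute value. This proves
$(iii)$.
\end{proof}

\subsection{Linear forms with a single main term}

\begin{Lemma}\label{lemforms}
Let $\beta\in\cale$, and let $u$ be an integer with $n<u\leq M$. There exist integers $\ell_i$
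$(i\in\cali)$ with $|\ell_i|\leq e^{\mu n+o(n)}$, and integers $\widetilde\ell_\nu$
$(\nu\in\cale$, $\nu\leq\beta)$, such that
$$\widetilde\ell_\nu+\sum_{i\in\cali}\ell_i\binom{i+\nu-1}{\nu}\zeta(i+\nu)
=O(e^{-\lambda n+o(n)})+
\begin{cases}D^{h+b}R^*(u)&\mbox{if }\nu=\beta,\\ 0&\mbox{if }\nu<\beta.\end{cases}$$
\end{Lemma}

\begin{proof}
Consider the rational function
$$F(t)=\frac{R(t)}{(t-u)^{b-\beta}}=\sum_{i=1}^h\sum_{j=0}^n\frac{c_{i,j}}{(t-j)^i}.$$
Its degree is at most $-2$, so that $\sum_jc_{1,j}=0$. For $\nu\in\cale$ with $\nu\leq\beta$ we
put
\begin{equation}\label{eqS}
S_\nu=\frac1{\nu!}\sum_{t=n+1}^\infty\Big(F^{(\nu)}(t)-F^{(\nu)}(n-t)\Big).
\end{equation}
We shall show that both sides of the required equality are equal to $D^{h+b}S_\nu$.

\medskip

\noindent{\em Sizes.} For any $j\in\Z$, the function $F(j+w)$ is the product of $F^*(j)$, a power
of $w$, and $O(n)$ factors $(1+w/m)^{\pm1}$ in which $m$ is a non-zero integer. Each of these
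factors is majorized coefficientwise by $(1-w)^{-1}$, and $|F^*(j)|\leq|R^*(j)|$. Hence the first
$h+b$ Laurent coefficients of $F$ at $j$ are at most $n^{O(1)}|R^*(j)|$ in absolute value. By
Lemma~\ref{lemR} and the symmetry of $R$, we deduce that
\begin{equation}\label{eqsize}
D^{h+b}|c_{i,j}|\leq e^{\mu n+o(n)},
\end{equation}
and that the terms with $t>M$ in \eqref{eqS} contribute $O(e^{-\lambda n+o(n)})$ to
$D^{h+b}S_\nu$. For $n<t\leq M$, the function $F$ vanishes to order $b>\nu$ at $n-t$, and also at
$t$ unless $t=u$. At $u$ it vanishes to order exactly $\beta$, with $F^*(u)=R^*(u)$. So these
terms contribute $D^{h+b}R^*(u)$ if $\nu=\beta$, and $0$ if $\nu<\beta$.

\medskip

\noindent{\em Denominators.} Let $G$ be the factor $\binom{t+c}{n}$ of $P$ which vanishes at $u$.
Newton's formula gives $G(t)=\sum_{m=1}^ng_m\binom{t-u}{m}$ with $g_m\in\Z$, so that the polynomial
$$\frac{D\,G(t)}{t-u}=\sum_{m=1}^ng_m\frac Dm\binom{t-u-1}{m-1}$$
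takes integer values on $\Z$. Now $P^b$ is a product of $2br<h$ binomials, $b$ of which are equal
to $G$. Therefore $D^{b-\beta}F$ is a product of $h$ functions $AT$, where each $T$ is an
integer-valued polynomial of degree at most $n$. Such a function has simple poles and integer
residues:
$$A(t)T(t)=\sum_{m=0}^n(-1)^{n-m}\binom nm\frac{T(m)}{t-m}.$$
Let $0\leq j\leq n$ and $t=j+Dw$. Then $\frac{t-j}{t-m}$ is equal to $1$ if $m=j$, and otherwise
to $\frac{gw}{1+gw}$ with $g=\frac{D}{j-m}\in\Z$. It follows that
$D^{b-\beta}(Dw)^hF(j+Dw)\in\Z[[w]]$, and the coefficient of $w^{h-i}$ gives
\begin{equation}\label{eqden}
D^{h+b-i-\beta}\,c_{i,j}\in\Z.
\end{equation}

\medskip

\noindent{\em Summation.} Since $\nu$ is even, we have
$\frac1{\nu!}F^{(\nu)}(t)=\sum_{i,j}\binom{i+\nu-1}{\nu}c_{i,j}(t-j)^{-i-\nu}$. For $s\geq2$,
\begin{equation}\label{eqsum}
\sum_{t=n+1}^\infty\Big(\frac1{(t-j)^s}-\frac1{(n-t-j)^s}\Big)
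=\big(1-(-1)^s\big)\zeta(s)-\sum_{m=1}^{n-j}\frac1{m^s}+(-1)^s\sum_{m=1}^{j}\frac1{m^s}.
\end{equation}
This remains true for $s=1$ if the series is cut at $t=B$ and $\zeta(1)$ is replaced with
$\sum_{m\leq B}1/m$, up to an error that tends to $0$ as $B\to\infty$. We use \eqref{eqsum} with
$s=i+\nu$. The zeta value disappears if $i$ is even, and also if $i=1$ because $\sum_jc_{1,j}=0$.
The finite sums become integers when multiplied by $D^{i+\beta}$, so by \eqref{eqden} their total
contribution to $D^{h+b}S_\nu$ is an integer $\widetilde\ell_\nu$. Thus
$$D^{h+b}S_\nu=\widetilde\ell_\nu+\sum_{i\in\cali}\ell_i\binom{i+\nu-1}{\nu}\zeta(i+\nu)
\quad\mbox{ with }\quad\ell_i=2D^{h+b}\sum_{j=0}^nc_{i,j}.$$
By \eqref{eqden} and \eqref{eqsize}, the $\ell_i$ are integers of the required size.
\end{proof}

\subsection{End of the proof of Theorem \ref{thrank}}

We write $\|z\|$ for the distance from a real number $z$ to $\Z$. Assume that $\ro<k\lambda/\mu$,
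and fix $\kappa$ and $\eta>0$ such that
\begin{equation}\label{eqeta}
\mu-\kappa<-\eta\quad\mbox{ and }\quad\kappa\ro/k-\lambda<-\eta.
\end{equation}
By definition of $\ro$, we may also fix $w_1,\ldots,w_\ro\in\R^k$ and an integer $q\geq1$ such
that $qv_i\in\Z^k+\Z w_1+\ldots+\Z w_\ro$ for all $i\in\cali$.

Let $n$ be large, and $K=\lceil e^{\kappa n}\rceil$. Divide $[0,1)^\ro$ into $K^\ro$ cubes of side
$1/K$. There are more than $K^\ro$ integer points $x$ in $[0,K^{\ro/k}]^k$, so for two of them, say
$x\neq x'$, the point $(x\cdot w_1,\ldots,x\cdot w_\ro)$ falls modulo $\Z^\ro$ into the same cube.
Then $y=q(x-x')=(y_\nu)_{\nu\in\cale}$ is a non-zero integer vector such that
\begin{equation}\label{eqy}
\max_\nu|y_\nu|=O(e^{\kappa\ro n/k})\quad\mbox{ and }\quad
\|y\cdot v_i\|=O(e^{-\kappa n})\ \mbox{ for all }i\in\cali.
\end{equation}
Let $\beta$ be the largest index such that $y_\beta\neq0$, and put
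$$z_u=y_\beta D^{h+b}R^*(u)\quad\mbox{ for }n\leq u\leq M+1.$$
We multiply the equality of Lemma~\ref{lemforms} by $y_\nu$, and sum over $\nu\leq\beta$. This
shows that for $n<u\leq M$, the number $z_u$ is congruent modulo $\Z$ to
$\sum_i\ell_i\,(y\cdot v_i)+O(e^{(\kappa\ro/k-\lambda)n+o(n)})$. In view of \eqref{eqy} and
\eqref{eqeta}, we obtain for $n$ large enough
\begin{equation}\label{eqclose}
\|z_u\|\leq e^{-\eta n}\quad\mbox{ for }n<u\leq M.
\end{equation}
In the same way, Lemma~\ref{lemR}~$(ii)$ gives $|z_{M+1}|\leq e^{-\eta n}$.

Now suppose that $|z_{u+1}|\leq e^{-\eta n}$, where $n\leq u\leq M$. By Lemma~\ref{lemR}~$(iii)$
we have
$$|z_u|\leq(M+1)^{h+2b}e^{-\eta n}<1/2,$$
since $n$ is large. If $u>n$, it follows from \eqref{eqclose} that
$|z_u|=\|z_u\|\leq e^{-\eta n}$. By descending induction we reach $|z_n|<1/2$. But
$|z_n|\geq|R^*(n)|\geq1$, and this contradiction proves Theorem~\ref{thrank}. \qed

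\section{Proof of the consequences}

\subsection{A lemma from linear algebra}\label{subsecalg}

Let $d>0$, let $X$ be a finite set of integers, and let $\xi$ be a map from $X$ to a vector space.
For $S\subset X$ we denote by $V(S)$ the span of $\xi(S)$. We say that $S$ is {\em separated} if
any two distinct elements of $S$ are more than $d$ apart. We say that $S$ is {\em saturated in
$X$} if it is separated and no separated set $S'\subset X$ satisfies $V(S')\supsetneq V(S)$.

\begin{Lemma}\label{lemalg}
Let $S$ be saturated in $X$. Then there exist $Y\subset X$ and an integer $p\geq0$ such that
$X\setminus Y$ is covered by $p$ closed intervals of length $4d$, and
$$p+\dim V(Y)\leq\dim V(S).$$
\end{Lemma}

\begin{proof}
We use induction on $\dim V(S)$. If $V(X)=V(S)$ we take $Y=X$ and $p=0$. Otherwise let $j\in X$ be
such that $\xi(j)\notin V(S)$. Put $T=S\cap[j-d,j+d]$, and let $X'$ consist of the elements of $X$
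at distance more than $d$ from every point of $T\cup\{j\}$. Then $S\setminus T\subset X'$ and
$X\setminus X'\subset[j-2d,j+2d]$.

Among the separated sets $S'\subset X'$ such that $V(S')\supset V(S\setminus T)$, choose one for
which $\dim V(S')$ is maximal; it is saturated in $X'$. The set $S'\cup T$ is separated and
$V(S'\cup T)\supset V(S)$. Since $S$ is saturated these spaces are equal, so that
$V(S')\subset V(S)$. This inclusion is strict, for otherwise the separated set $S'\cup\{j\}$ would
satisfy $V(S'\cup\{j\})\supsetneq V(S)$. We conclude by applying the induction hypothesis to $X'$
and $S'$, and adding the interval $[j-2d,j+2d]$.
\end{proof}

\subsection{Proof of Theorems \ref{thmain} and \ref{thF}}\label{subsecded}

We begin with Theorem~\ref{thmain}, and put $\gamma=1+\log2$. We may assume that $L-3\log L>7$,
so that $L>7$ and $a/d=e^L>1000L^3$.

Let $X$ be the set of odd integers in $(d,a]$, and let $\xi(s)$ be the class of $\zeta(s)$ in the
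$\Q$-vector space $\R/\Q$. Choose a separated set $S\subset X$ for which $m=\dim V(S)$ is maximal;
it is saturated in $X$. It contains $m$ integers at which the values of $\zeta$ are linearly
independent modulo $\Q$, that is, linearly independent together with $1$. So it is enough to prove
that $\gamma m\geq L-3\log L-7$, and we may assume that $\gamma m\leq L$.

We use Theorem~\ref{thrank} with
$$h=\lceil a/2\rceil,\qquad k=\lceil dL\rceil,\qquad r=\Big[\frac{e^L}{12L^3}\Big].$$
Then $b\leq3dL\leq a/2$ and $L-3\log L-3\leq\log r\leq L-2$. Hence
$\theta\leq 2br(\log r+2)\leq 6drL^2\leq h/L$, and we obtain
\begin{equation}\label{eqlower}
\frac{\ro}{k}\geq\frac{\log r-1/L}{\gamma+1/L}.
\end{equation}

To bound $\ro$ from above, let $Y$ and $p$ be given by Lemma~\ref{lemalg}. The vector $v_i$
involves the values of $\zeta$ at $i,i+2,\ldots,i+2k-2$, and these integers are at most
$h+b-1\leq a$. At most $d/2$ indices $i\in\cali$ satisfy $i\leq d$. For each of the $p$ intervals,
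at most $k+2d$ indices $i\in\cali$ are such that $[i,i+2k-2]$ meets this interval. For all other
$i$, the image of $v_i$ lies in $V(Y)^k$, which has dimension at most $k(m-p)$. Therefore
$$\ro\leq d/2+p(k+2d)+k(m-p)\leq d/2+m(k+2d).$$
We combine this with \eqref{eqlower}, using $d/k\leq1/L$, $\gamma m\leq L$ and $L>7$:
$$\log r\leq\Big(\gamma+\frac1L\Big)\Big(m\Big(1+\frac2L\Big)+\frac1{2L}\Big)+\frac1L
\leq\gamma m\Big(1+\frac1L\Big)\Big(1+\frac2L\Big)+\frac2L\leq\gamma m+4.$$
Since $\log r\geq L-3\log L-3$, Theorem~\ref{thmain} is proved.

\bigskip

To deduce Theorem~\ref{thF} we have to check that $3\log L+7\leq\eps L$. Put
$\omega=\log(1/\eps)\geq\log20>5/2$. The assumption on $a$ reads $L\geq L_0$ with
$L_0=12\omega/\eps$, and we have
$$3\log L_0+7=3\omega+3\log\omega+3\log12+7<6\omega+15<12\omega=\eps L_0.$$
As $(3\log L+7)/L$ is decreasing for $L\geq1$, Theorem~\ref{thF} follows. \qed

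\subsection{Comparison with Fischler's bound for the rank}\label{subseccomp}

In our notation, Theorem 3.1 of \cite{Fdistrib} reads as follows. If $h\geq9b$ is an odd multiple
of $b$, and $x\geq1$ is a real number such that $\frac92bx\log(4x+3)\leq h$, then
$\ro\geq k\lambda_0/\mu_0$, where
\begin{align*}
\lambda_0&=(h-2bx)\log x-(h+b-1)-b(x+1)\log2+2b\{x\}\log\{x\},\\
\mu_0&=h+b-1+(h-2bx)\log2+b(2x+1)\log(2x+1)-2b\{x\}\log\{x\}.
\end{align*}
Here $\{x\}$ is the fractional part of $x$, and $0\log 0=0$. Let us deduce this from
Theorem~\ref{thrank}. We have
$$\lambda_0\leq h\log x-h-2bx\log x\quad\mbox{ and }\quad\mu_0\geq h(1+\log2)+2bx\log x.$$
We may assume that $\tau=\lambda_0/\mu_0$ is positive; then $x>e$ and $1+\tau\leq\log x$. Take
$r=[x]$, and put $\Delta=b(2x+3)$. Since $\log(x/r)\leq\log(3/2)<1/2$ and
$\theta\leq2bx\log x+\Delta$, we have $\lambda\geq\lambda_0+h/2-\Delta$ and
$\mu\leq\mu_0+\Delta$. Using $3\log x\leq2x\log4$ we obtain
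$$\lambda-\tau\mu\geq\frac h2-\Delta\log x\geq\frac h2-2bx\log(4x)\geq\frac h2-\frac{4h}9>0.$$
Hence $\ro\geq k\lambda/\mu>k\lambda_0/\mu_0$, as required.

\end{document}
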